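\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\SG{\mathcal{SG}}
\def\HH{\mathcal H}
\def\T{\mathcal T}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\X{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We study the problem of extending a function from an arbitrary subset $E$ of the Sierpinski Gasket to a function whose Laplacian is in $L^p$. For $1<p<\infty$ we show that there is always a linear extension operator, with norm bounded by a constant depending only on $p$. Normal derivatives may also be prescribed at any of the vertices in $E$. We show that this range of exponents is exact: for $p=1$ and for $p=\infty$ there are compact sets with no bounded linear extension operator. For $p=\infty$ the finiteness principle of classical Whitney theory fails as well. We also describe the trace norm on finite sets and on the boundary of the half gasket.
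\end{abstract}

\title[Extension From Subsets Of The Sierpinski Gasket]{Extension Operators For Arbitrary Subsets Of The Sierpinski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kigami's Laplacian on the Sierpinski Gasket $\SG$ gives rise to Sobolev spaces, and with them to trace and extension problems. Li and Strichartz \cite{LS} found the traces of the $L^2$ and $L^\infty$ domains of the Laplacian on the sequence $X$ of vertices along a symmetry line, and constructed a linear extension operator. Cao and Qiu \cite{CQ} found the traces on $X$ of the $L^2$ Sobolev spaces of higher and fractional order. Cao, Li, Strichartz and Talwai \cite{CLST} treated the $L^2$ spaces on the bottom side of the gasket. These results depend on the self-similarity of the subset. General finite sets were considered in \cite{LRSU} for Hilbert space norms, where the extension of least norm is automatically linear.

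In Euclidean space, linear extension from arbitrary sets is known for $C^{m,1}(\R^n)$ \cite{F2}, for the Sobolev spaces $L^{m,p}(\R^n)$ with $p>n$ \cite{FIL}, and for $L^{2,p}(\R^2)$ with $1<p<2$ \cite{YYZ}. For $C^{m,1}$ there is also a finiteness principle \cite{F1}: the trace norm is determined, up to a constant, by subsets of bounded size. We will see that on $\SG$ the Sobolev results have an analogue, while both $C^{m,1}$ results fail.

Let $q_0,q_1,q_2$ be the vertices of an equilateral triangle of side one and let $F_jx=(x+q_j)/2$, so that $\SG=\bigcup F_j\SG$. For a word $w$ of length $m$, the set $F_w\SG$ is an $m$-cell with corners $F_wq_j$. The corners of the $m$-cells form the vertex set $V_m$ of the graph $\Gamma_m$, and $V_*=\bigcup V_m$. We integrate against the standard probability measure. We write $\HH$ for the three dimensional space of harmonic functions and $G$ for the Green's function. For $1\le p\le\infty$, the $L^p$ domain of the Laplacian is the space $W^p$ of functions $u=h-\int G(\cdot,y)f(y)\,dy$ with $h\in\HH$ and $f\in L^p$. Here $\triangle u=f$, and we use the norm
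\[
\|u\|=\max_{V_0}|u|+\|\triangle u\|_{L^p}.
\]
For background, see \cite{K} and \cite{S}.

Given $E\subset\SG$ and $E'\subset E\cap V_*$, define the restriction map
\[
Ru=(u|_E,\ \partial_nu|_{E'}),
\]
where at each junction point we fix a side from which the normal derivative is computed. Let $Z=\ker R$, and give the trace space $\T_p(E)=R(W^p)$ the quotient norm. An extension operator is a bounded linear map $T\colon\T_p(E)\to W^p$ with $RT=\mathrm{Id}$. The formula $\Pi=\mathrm{Id}-TR$ matches extension operators with bounded projections of $W^p$ onto $Z$, and the norms of $T$ and $\Pi$ differ by at most one. Our main result is that
\begin{center}
\emph{every subset of $\SG$ has an extension operator if and only if $1<p<\infty$.}
\end{center}

In Section \ref{splines}, we collect local estimates. In Section \ref{extension}, we prove the positive half of the main result, with a bound independent of the set. Taking $E=\overline\Omega$ gives a linear operator that extends every extendable function on an arbitrary domain $\Omega$. We reduce the problem to the choice of one number at each branching point of a tree. Reductions of this type were used in the plane by Carruth and Israel \cite{CI} and by Yang, Yuan and Zhao \cite{YYZ}. On $\SG$ we cannot multiply by cutoff functions, and the tangential derivatives on the two sides of a junction point are independent.

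In Section \ref{bounded}, we turn this independence into counterexamples for $p=\infty$. Thus the $L^\infty$ extension theorem of \cite{LS} does not hold for all countable compact sets. In Section \ref{integrable}, we show that the bottom side of $\SG$ is a counterexample for $p=1$.

In Section \ref{trace}, we describe the trace norm on finite sets and on $X$. Section \ref{appendix} is an appendix containing lemmas about harmonic functions and trees.

The operators of Section \ref{extension} depend on $p$ and are not given by a closed formula. We do not settle the problem for higher powers of $\triangle$.

\section{Harmonic Functions and Splines} \label{splines}

For an $m$-cell $Q$, define
\[
|u|_Q=5^m\sup_Q|u|,\qquad \av u_Q=3^m\int_Q|\triangle u|.
\]
We call $J_zu=(u(z),\partial_nu(z))$ the Cauchy data of $u$ at $z\in V_*$, and we set $|(\alpha,\beta)|_m=5^m|\alpha|+3^m|\beta|$. The following facts are standard \cite{K,S,SU}. They are usually stated for continuous $\triangle u$ and pass to $W^1$ by density.

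\begin{proposition} \label{P}
Let $Q$ be an $m$-cell.
\begin{enumerate}[(a)]
\item Every harmonic function on $Q$ extends uniquely to an element of $\HH$. Its oscillation on a child of $Q$ is at most $3/5$ of its oscillation on $Q$.
\item Functions in $W^1$ satisfy the Gauss-Green formula on cells and the matching condition for normal derivatives. If $H_Qu\in\HH$ agrees with $u$ at the corners of $Q$, then at each corner $z$,
\[
|u-H_Qu|_Q+|J_z(u-H_Qu)|_m\le C\av u_Q.
\]
\item If $\SG$ is divided into finitely many cells, then $W^p$ functions on these cells with matching Cauchy data glue to a function in $W^p$.
\item There is a unique biharmonic function $v$ on $Q$ with given Cauchy data at the three corners, and $\sup_Q|\triangle v|\le C\max_z|J_zv|_m$.
\end{enumerate}
\end{proposition}

Applying (b) to the children of $Q$, we obtain
\begin{equation} \label{cauchy}
|J_zu|_m\le C(|u|_Q+\av u_Q)\qquad\text{for } z\in V_{m+1}\cap Q.
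\end{equation}

Let $s$ and $a$ be the harmonic functions with values $(0,1,1)$ and $(0,1,-1)$ at $(q_0,q_1,q_2)$. A cell \emph{marked at $z$} is an $m$-cell $Q$ with its corners listed as $z,z',z''$. Let $s_Q$ and $a_Q$ be the harmonic functions with values $(3/5)^m(0,1,1)$ and $5^{-m}(0,1,-1)$ at these corners, and define
\[
\beta_Q(u)=-\tfrac12\partial_nu(z),\qquad \tau_Q(u)=\tfrac12 5^m(u(z')-u(z'')),
\]
where the derivative is computed in $Q$. Let $Q[j]$ be the image of the marked cell $Q$ under the dilation with center $z$ and ratio $2^{-j}$. Then $s_{Q[j]}=s_Q$, $a_{Q[j]}=a_Q$ and $\beta_{Q[j]}=\beta_Q$.

\begin{lemma}
For a marked cell $Q$ and $u\in W^1$,
\begin{align}
|u-u(z)-\beta_Q(u)s_Q-\tau_Q(u)a_Q|_Q&\le C\av u_Q, \label{taylor}\\
|\tau_{Q[1]}(u)-\tau_Q(u)|&\le C\av u_Q. \label{drift}
\end{align}
For each integer $L\ge1$ there is $\theta_{Q,L}\in W^\infty$, supported in $Q$ and with zero Cauchy data at its corners, such that $|\triangle\theta_{Q,L}|\le C$ and $\theta_{Q,L}=La_Q$ on $Q[L]$.
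\end{lemma}

\begin{proof}
The left sides of (\ref{taylor}) and (\ref{drift}) vanish for harmonic functions, so both follow from Proposition \ref{P}(b). Let $\theta_{Q,1}$ equal $a_Q$ on $Q[1]$, and complete it by biharmonic functions on the other two children of $Q$, with zero Cauchy data at the remaining vertices. Then put $\theta_{Q,L}=\sum_{j<L}\theta_{Q[j],1}$. The Laplacians of the terms have almost disjoint supports.
\end{proof}

For $l\ge1$ and $z\in V_l$, the \emph{star} $U_l(z)$ is the union of the one or two $l$-cells containing $z$. For $l\le0$, the only star of level $l$ is $\SG$. A connected set of diameter less than $2^{-l}$ lies in a star of level $l$, because for $l\ge1$ it contains at most one point of $V_l$. By Proposition \ref{P}(d), a function $g$ harmonic on $U_{l+1}(z)$ can be \emph{cut off} in $U_l(z)$. That is, it extends to a function supported in $U_l(z)$, with zero Cauchy data at the outer corners, whose Laplacian is bounded by $C5^l\sup|g|$.

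\section{Extension Operators} \label{extension}

\begin{theorem}[Extension Theorem] \label{main}
Let $1<p<\infty$. For every $E\subset\SG$ and $E'\subset E\cap V_*$, there is an extension operator $T\colon\T_p(E)\to W^p$ whose norm is at most a constant depending only on $p$.
\end{theorem}

We divide the proof into three lemmas. In all of them $E$ is finite and $V_0\subset E\subset V_*$. Constants may depend on $p$ and on an absolute integer $\kappa\ge7$, which is fixed in Lemma \ref{L2}.

The first lemma approximates a function in $Z$ by one element of $\HH$ on both sides of a junction point. We consider stars $U$ of level $l\ge-\kappa$ and write $|u|_U=5^l\sup_U|u|$. We put $\av u_U=3^l\int_{B(z,2^{1-l})}|\triangle u|$ for $U=U_l(z)$, and $\av u_U=\|\triangle u\|_{L^1}$ if $l\le0$. We call $U$ \emph{porous} if $l\le0$, or if $U$ meets $E$ and contains a cell of level $l+\kappa+1$ disjoint from $E$.

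\begin{lemma} \label{L1}
For each star $U$ meeting $E$, there are a seminorm $b_U\ge\av\cdot_U$ on $W^p$ and a linear map $h_U\colon Z\to\HH$ such that $|u-h_Uu|_U\le Cb_U(u)$ for $u\in Z$. Furthermore, writing $l(U)$ for the level of $U$,
\begin{equation} \label{carleson}
\sum_{U\ \mathrm{porous}}3^{-l(U)}b_U(u)^p\le C\|\triangle u\|_{L^p}^p\qquad\text{for all }u\in W^p.
\end{equation}
\end{lemma}

\begin{proof}
We first prove (\ref{carleson}) with $\av u_U$ in place of $b_U(u)$. There are boundedly many terms with $l\le0$. If $l\ge1$, let $F_w\SG\subset U$ be the cell in the definition of porosity and put $S_U=F_wF_0F_1\SG$. This set has measure comparable to $3^{-l}$, and the distance from each of its points to $E$ is comparable to $2^{-l}$. Hence the sets $S_U$ have bounded overlap. On $S_U$, the Hardy-Littlewood maximal function of $\triangle u$ is at least $c\av u_U$, so the maximal theorem gives the estimate.

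Suppose $U$ meets $E$ and is not porous, and let $Q$ be one of its $l$-cells. For each corner $q$ of $Q$, the $(l+2)$-cell of $Q$ at $q$ contains a point of $E$. Thus for $u\in Z$, Proposition \ref{P} gives
\[
5^l|H_Qu(q)|\le 2(3/5)^2|H_Qu|_Q+C\av u_Q.
\]
Since $18/25<1$, the maximum principle yields
\begin{equation} \label{dense}
|u|_U\le C3^l\int_U|\triangle u|.
\end{equation}
We take $h_U=0$ and $b_U=\av\cdot_U$. If $U$ is porous and is a single cell, we take $h_U=H_U$ and the same $b_U$.

It remains to treat a porous star $U=U_l(z)$ with $z\in V_m\setminus V_{m-1}$ and $m\ge1$. Write $U_j=U_j(z)$, and let $i\ge m$ be least such that $U_i,\dots,U_l$ are all porous. If $i=m$, let $h_0=H_Pu$, where $P$ is the $(m-1)$-cell containing $z$. If $i>m$, let $h_0=0$ and apply (\ref{dense}) to $U_{i-1}$. In both cases $|u-h_0|_{U_i}\le C\av u_{U_i}$. Fix a cell $Q$ of $U_i$, marked at $z$, and define
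\[
h_Uu=h_0+(u-h_0)(z)+\beta_Q(u-h_0)s_Q.
\]
Then $v=u-h_Uu$ has $J_zv=0$, and $|v|_{U_i}\le C\av u_{U_i}$ by (\ref{cauchy}) and Lemma \ref{doubling}. Applying (\ref{drift}) repeatedly and then (\ref{taylor}) on each side of $z$, we obtain
\[
|v|_U\le Cb_U(u),\qquad\text{where}\quad b_U(u)=\sum_{j=i}^l\av u_{U_j}.
\]
By H\"older's inequality,
\[
3^{-l}b_U(u)^p\le C\sum_{j=i}^l3^{-(l-j)/2}\,3^{-j}\av u_{U_j}^p.
\]
Every $U_j$ here is porous, so summing over $l$ and $z$ proves (\ref{carleson}).
\end{proof}

Next we organize $E$ into a tree. Let $\N_n$ be the family of $n$-cells that meet some $n$-cell meeting $E$. A \emph{cluster} of level $n$ is a connected component of $\bigcup\N_n$. Every cluster contains a point of $E$, and a cluster $A$ of level $n\ge1$ lies in a unique cluster $A^-$ of level $n-1$, its parent. We stop at a level $N\ge1$ for which $E\subset V_N$ and each cluster contains only one point of $E$.

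A cluster of level $n$ is \emph{small} if its diameter is at most $2^{\kappa-2-n}$, and \emph{large} otherwise. Clusters of level $N$ are small. Define subspaces $Y_A\subset\HH$ as follows.
\begin{enumerate}[(i)]
\item If $A$ is large, then $Y_A=\{0\}$.
\item If $A$ is small and has exactly one child, then $Y_A=\HH$.
\item If $A$ is small and has several children, choose $x,x'\in E$ in different children and let $Y_A=\{h\colon h(x)=h(x')=0\}$. This is a line by Lemma \ref{separation}.
\item If $A$ has level $N$ and contains $x\in E$, then $Y_A$ is defined by $h(x)=0$, together with $\partial_nh(x)=0$ if $x\in E'$.
\end{enumerate}

\begin{lemma} \label{L2}
If $\kappa$ is large enough, there are linear maps $y_A\colon Z\to Y_A$ with the following property. For each $n$-cell $Q$ of a cluster $A$ of level $n$, there is a star $U(Q)$ of level $n-\kappa$, containing all $n$-cells that meet $Q$, such that
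\[
|u-y_Au|_Q\le Cb_{U(Q)}(u)\qquad\text{for }u\in Z.
\]
If $A$ is small, then $U(Q)$ is porous.
\end{lemma}

\begin{proof}
Let $l=n-\kappa$. If $A$ is small, the union of the $n$-cells meeting $A$ has diameter less than $2^{-l}$. It therefore lies in a star $U$ of level $l$, which we use for all $Q\subset A$. If $l\ge1$, then $A\ne\SG$, so one of these cells is not in $\N_n$. Hence $U$ is porous.

Let $h=h_Uu$. In case (ii), take $y_Au=h$. In case (iii), we have $|h(x)|+|h(x')|\le C5^{-l}b_U(u)$. We subtract from $h$ the combination of $1$ and the function of Lemma \ref{separation} that agrees with $h$ at $x$ and $x'$. In case (iv), we subtract $h(x)$, and if $x\in E'$ we also subtract $\beta_P(h)s_P$, where $P$ is an $N$-cell marked at $x$. These terms are controlled by (\ref{cauchy}) applied to $u-h$. By Lemma \ref{doubling}, the correction in either case has $|\cdot|_U$ at most $Cb_U(u)$.

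If $A$ is large, its diameter exceeds $2^{-l-2}$, so $l\ge-1$. Follow a path $\gamma$ of $\Gamma_n$ through cells of $A$, starting at a corner of $Q$, until it first reaches distance at least $2^{-l-4}$ from that corner. The cell $Q$, the cells carrying $\gamma$, and all $n$-cells meeting these lie in one star $U$ of level $l$. Lemma \ref{paths} with $j=l+6$ and Lemma \ref{doubling} give
\[
\sup_U|h|\le C_0\max_\gamma|h|\qquad\text{for }h\in\HH,
\]
where $C_0$ is absolute and does not depend on $\kappa$. Each vertex of $\gamma$ is joined to a point of $E$ by two $n$-cells in $U$. Therefore
\[
\max_\gamma|h|\le\max_{E\cap U}|h|+4(3/5)^{\kappa-1}\sup_U|h|.
\]
Fix $\kappa$ so that $4C_0(3/5)^{\kappa-1}\le1/2$. Then $\sup_U|h|\le2C_0\max_{E\cap U}|h|$. Taking $h=h_Uu$ and using $u|_E=0$, we conclude that $|u|_U\le Cb_U(u)$.
\end{proof}

\begin{lemma} \label{L3}
There is a projection of $W^p$ onto $Z$ of norm at most $C$.
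\end{lemma}

\begin{proof}
Divide $\SG$ into \emph{tiles}: the cells of $\N_N$, and the $n$-cells with $1\le n\le N$ that are not in $\N_n$ but whose parents are in $\N_{n-1}$. Let $\V$ be the set of corners of tiles. For $z\in\V$, let $A(z)$ be the deepest cluster containing $z$, and let $n(z)$ be its level. Note that $E\subset\V$ and $n(z)=N$ on $E$.

If $z$ is a corner of a tile of level $n$, then $n(z)\in\{n-1,n\}$. Indeed, the parent of the tile is in $\N_{n-1}$. If $n<N$, then $U_n(z)$ misses $E$, so no cell of $\N_{n+1}$ contains $z$.

Given Cauchy data $\xi=(\xi_z)_{z\in\V}$, let $S\xi$ be the function with these data that is biharmonic on each tile. Write $Ju=(J_zu)_{z\in\V}$. Proposition \ref{P} gives
\begin{equation} \label{spline}
\|\triangle S\xi\|_{L^p}^p\le C\sum_{z\in\V}3^{-n(z)}|\xi_z|_{n(z)}^p,\qquad
\|\triangle SJu\|_{L^p}\le C\|\triangle u\|_{L^p},
\end{equation}
where for the second inequality we subtract $H_Qu$ on each tile $Q$.

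For a cluster $A$ of level $n\ge1$, give $\HH$ the norm $\|h\|_A=3^{-n/p}5^n\sup_A|h|$. Let $\X$ be the $\ell^p$ sum of these spaces and let $Y=\prod_AY_A$. Define $\delta\colon Y\to\X$ by $(\delta y)_A=y_A-y_{A^-}$. By Lemma \ref{tree}, there is a projection $\Pi_0$ of $\X$ onto $\delta Y$ of norm at most $C$.

For $y\in Y$ put $Jy=(J_zy_{A(z)})_{z\in\V}$. Then $SJy\in Z$ by (iv). If the parent of a tile of level $n$ lies in the cluster $B$ of level $n-1$, then at each corner $z$ of the tile, $A(z)$ is either $B$ or a child of $B$. Also, $y_A\ne y_{A^-}$ only if $A$ or $A^-$ is small, and then $A$ has boundedly many cells. Subtracting $y_B$ on each tile and using (\ref{cauchy}), we find that $\|\triangle SJy\|_{L^p}\le C\|\delta y\|_\X$. Thus $\sigma(\delta y)=SJy$ defines a bounded map $\sigma\colon\delta Y\to Z$.

We now apply the Hahn-Banach theorem twice. First, for $z\in\V$ choose an $n(z)$-cell $Q$ of $A(z)$ containing $z$. The star $U(Q)$ is porous: either $n(z)=N$ and $A(z)$ is small, or the star contains a tile at $z$, and this tile misses $E$. By Lemma \ref{L2} and (\ref{cauchy}),
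\[
|J_z(u-y_{A(z)}u)|_{n(z)}\le Cb_{U(Q)}(u)\qquad\text{for }u\in Z.
\]
Extend the two components of $u\mapsto J_z(u-y_{A(z)}u)$ to $W^p$ with the same bound. A component that vanishes on $Z$ is extended by zero. This includes the value for $z\in E$ and the derivative for $z\in E'$. Call the resulting Cauchy data $\Lambda u$. Each star is used boundedly often, so (\ref{carleson}) and (\ref{spline}) show that $S\Lambda\colon W^p\to Z$ is bounded.

Second, let $A$ be a cluster of level $n\ge1$ such that $A$ or $A^-$ is small. If $A\ne\SG$, choose an $n$-cell $Q\subset A$ that meets an $n$-cell disjoint from $E$. If $A=\SG$, then $n<\kappa$ and we choose any $Q$. Let $Q^-$ be the parent of $Q$. Both $U(Q)$ and $U(Q^-)$ are porous, and Lemmas \ref{doubling} and \ref{L2} give
\[
\|y_Au-y_{A^-}u\|_A\le C3^{-n/p}\big(b_{U(Q)}(u)+b_{U(Q^-)}(u)\big)\qquad\text{for }u\in Z.
\]
For all other $A$ the left side is zero. Extend these maps to $W^p$ with the same bounds, up to a factor $3=\dim\HH$. By (\ref{carleson}), we obtain a bounded map $\Lambda'\colon W^p\to\X$ with $\Lambda'u=\delta y(u)$ on $Z$, where $y(u)=(y_Au)_A$.

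Finally, define
\[
\Pi u=(u-SJu)+S\Lambda u+\sigma\Pi_0\Lambda'u.
\]
Each of the three terms lies in $Z$ and has norm at most $C\|u\|$. For $u\in Z$, the second term is $SJu-SJy(u)$ and the third is $SJy(u)$. Hence $\Pi u=u$.
\end{proof}

\begin{proof}[Proof of the Extension Theorem]
Suppose $\Pi_j$ are uniformly bounded projections onto subspaces $Z_j$. Suppose also that weak cluster points of bounded sequences $u_j\in Z_j$ lie in $Z$, and that every $u\in Z$ is a norm limit of such a sequence. Since $W^p$ is reflexive, the weak limit of $\Pi_ju$ along a free ultrafilter defines a projection onto $Z$ with the same bound. We use this twice.

If $E\supset V_0$ is finite, replace its points outside $V_*$ by vertices converging to them. The unit ball of $W^p$ is equicontinuous, so the restriction maps converge in norm to $R$. Since splines with small supports show that $R$ maps onto $\R^E\times\R^{E'}$, the kernels satisfy both conditions. If $E\supset V_0$ is infinite, take increasing finite subsets containing $V_0$ whose union is dense in $E$ and contains $E'$. Their kernels decrease to $Z$, so both conditions hold again.

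For general $E$, let $\Pi$ be the projection for $E\cup V_0$. The space $(\mathrm{Id}-\Pi)Z\subset Z$ has dimension at most three, so it is the range of a projection $\Pi'$ of norm at most three. Then $\Pi+\Pi'(\mathrm{Id}-\Pi)$ is a projection onto $Z$.
\end{proof}

\section{Bounded Laplacians} \label{bounded}

In this section $p=\infty$ and $E'=\emptyset$. The constants $c$ and $C$ are absolute.

\begin{theorem} \label{infty}
For every large $n$ there is a set $E_n\subset V_*$ of $3\cdot2^n+3$ points with the following properties.
\begin{enumerate}
\item Every extension operator for $E_n$ has norm at least $c\sqrt n$.
\item There is a function on $E_n$ of trace norm at least $c$, whose restriction to any set of at most $n/2$ points has trace norm at most $C/\sqrt n$.
\end{enumerate}
Furthermore, there is a countable compact set with no extension operator.
\end{theorem}

We will arrange that certain normal derivatives of a function in the unit ball of $Z$ behave like a dyadic martingale with bounded increments and final values $O(\sqrt n)$. Badly complemented spaces of Haar functions play a similar role for diamond graphs in \cite{DKO}. The increments come from the difference between the values of $\tau$ on the two sides of a junction point. The first lemma lets us amplify this difference.

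\begin{lemma} \label{amplify}
For every $n$ there is a cell $P$, marked at a point $\xi\notin V_0$, such that $\beta_P(a)\ne0$ and
\[
\rho=1-\frac{\beta_P(s)\,a(\xi)}{\beta_P(a)\,s(\xi)}\qquad\text{satisfies}\quad|\rho|\ge n.
\]
\end{lemma}

\begin{proof}
On a directed side of a cell, let $Dh=-\partial_nh$ at the initial point and $Dh=\partial_nh$ at the final point. For harmonic $h$, subdivision and the matching condition define $Dh$ at every vertex of the side. By the harmonic extension algorithm, its value at the midpoint is one third of the sum of its values at the ends.

The function $a$ has values $(5,12,7)/25$ at the corners of $F_1F_0\SG$. On the side from the first corner to the third, $Da$ has end values $1$ and $-1/3$. Bisect this side repeatedly, keeping the half on which $Da$ has opposite signs at the ends $x,x'$. The two end values always have different $3$-adic valuations, since the new value has smaller valuation than both. In particular, no value is zero.

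Let $r<1$ be the ratio of the smaller of $|Da(x)|$, $|Da(x')|$ to the larger. A bisection replaces the larger one and multiplies $|Da(x)Da(x')|$ by $(1-r)/3$. It multiplies $Ds(x)Da(x')-Ds(x')Da(x)$ by $1/3$. This determinant is nonzero, because a harmonic function with zero normal derivative at two corners of a cell is constant. Hence
\[
\left|\frac{Ds(x)}{Da(x)}-\frac{Ds(x')}{Da(x')}\right|
\]
is multiplied by $1/(1-r)$. If $r<1/4$, the next ratio is $3r/(1-r)$, so $r\ge1/4$ infinitely often. Thus $Ds/Da$ is unbounded. Since $a\ge1/5$ and $0<s\le1$ on $F_1F_0\SG$, the lemma follows.
\end{proof}

Fix $n$, $P$ and $\rho$. Let $k$ be the level of $P$ and let $K=\sqrt n$. For $0\le j\le n$ and $v\in\{+,-\}^j$, we define a cell $Q_v$ of level $m_j$ marked at a point $x_v$. We also define a real number $\lambda_j$, and put $L_j=\lceil|\lambda_j|\rceil$. We start with $Q_\emptyset=\SG$, marked at $q_0$, and a large number $\lambda_0$.

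Given $Q_v$, let $z_v$ be the midpoint of the side opposite $x_v$. Let $D_v^\pm$ be the two children of $Q_v$ containing $z_v$, marked at $z_v$ with the corner of $Q_v$ listed second. The harmonic extension algorithm gives
\begin{equation} \label{turn}
s_{Q_v}-s_{Q_v}(z_v)=3^{m_j}a_{D_v^\pm}\quad\text{on }D_v^\pm,\qquad|\tau_{D_v^\pm}(a_{Q_v})|=2.
\end{equation}
If $j<n$, let $B_v^\pm=D_v^\pm[L_j]$, which has level $l_j=m_j+1+L_j$. Identify $B_v^\pm$ with $\SG$ by the similarity that preserves the order of the corners, and let $P_v^\pm\subset B_v^\pm$ correspond to $P$. For a large integer $N_j$, put
\[
Q_{v\pm}=P_v^\pm[N_j],\qquad\lambda_{j+1}=3^{k+N_j}\beta_P(a)\lambda_j.
\]
The numbers $\lambda_0,N_0,N_1,\dots$ are chosen in this order, each sufficiently large in terms of $n$, $P$ and the earlier ones. Note that $L_{j+1}$ grows exponentially with $N_j$.

Words $\omega$ of length $n$ are called leaves. For a leaf, let $B_\omega=D_\omega^+[L^*]$, where $L^*=\lceil K|\rho\lambda_n|\rceil$. The set $E_n$ consists of $V_0$ and the corners of the cells $B_\omega$. Define
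\[
M_v(u)=\frac{3^{m_j}\beta_{Q_v}(u)}{\rho\lambda_j},\qquad d_v(u)=\frac{M_{v+}(u)-M_{v-}(u)}2,
\]
the latter for $|v|<n$. Let $r_v(\omega)=\pm1$ if $\omega$ begins with $v\pm$, and $r_v(\omega)=0$ otherwise.

\begin{lemma} \label{upper}
If $u\in W^\infty$ vanishes on $V_0$, then for every leaf $\omega$,
\begin{equation} \label{leaf}
\Big|M_\omega(u)-\frac{\tau_{B_\omega}(u)}{\rho\lambda_n}\Big|\le CK\|u\|.
\end{equation}
If $u\in Z$, then also
\begin{equation} \label{mart}
|d_v(u)|\le C\|u\|,\qquad\Big|M_\omega(u)-\sum_{|v|<n}d_v(u)r_v(\omega)\Big|\le C\|u\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|u\|=1$. We have $\tau_{Q_\emptyset}(u)=0$, and (\ref{drift}) gives $|\tau_{Q_{v\pm}}(u)|\le C5^{l_j+k}+CN_j\le L_{j+1}$. Hence (\ref{taylor}), (\ref{turn}) and (\ref{drift}) imply that for every $L\ge0$,
\[
\tau_{D_v^\pm[L]}(u)=\rho\lambda_jM_v(u)+O(L_j+L).
\]
Taking $j=n$ and $L=L^*$ proves (\ref{leaf}).

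Now let $u\in Z$, $j<n$ and $l=l_j$. Write $\tau_{B_v^\pm}(u)=t\pm d$, so that $t=\rho\lambda_jM_v(u)+O(L_j)$ and $d=O(L_j)$. By (\ref{taylor}) and the matching condition at $z_v$, there are numbers $\alpha,\gamma$ such that, when $B_v^\pm$ is identified with $\SG$,
\[
5^lu=\alpha\pm\gamma s+(t\pm d)a+e^\pm,\qquad\|e^\pm\|\le C.
\]
The cells $Q_{v\pm}$ contain points of $E_n$, so by equicontinuity $|u(x_{v\pm})|\le5^{-l}$ when $N_j$ is large. Evaluating the two expansions at $\xi$ and subtracting gives $\gamma s(\xi)+d\,a(\xi)=O(1)$. Applying $\beta_P$ to them then gives
\begin{equation} \label{transfer}
3^l\beta_{Q_{v\pm}}(u)=\beta_P(a)(t\pm\rho d)+O_P(1).
\end{equation}
Divide by $\rho\beta_P(a)\lambda_j$. Since $|\rho|\ge n$ and $L_j$ is large, we obtain
\[
M_{v\pm}(u)=M_v(u)\pm d/\lambda_j+O(1/n).
\]
Thus $d_v(u)=O(1)$ and $M_{v\pm}(u)=M_v(u)\pm d_v(u)+O(1/n)$. Summing over the $n$ generations and using $M_\emptyset(u)=O(1)$ proves (\ref{mart}).
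\end{proof}

\begin{lemma} \label{lower}
There are linear maps $\Phi$ and $\Psi$ into $W^\infty$, defined on families $b=(b_v)_{|v|<n}$ and on functions $g$ of the leaves respectively, with $\|\Phi b\|\le C\|b\|_\infty$ and $\|\Psi g\|\le C\|g\|_\infty$. Their values have zero Cauchy data on $V_0$. They satisfy $d_v(\Phi b)=b_v$ and $M_v(\Psi g)=0$ for all $v$, and on $B_\omega$,
\[
\Phi b=\rho\lambda_n\Big(\sum_vb_vr_v(\omega)\Big)a_{B_\omega},\qquad\Psi g=K\rho\lambda_ng(\omega)a_{B_\omega}.
\]
\end{lemma}

\begin{proof}
Take $\Psi g=(K\rho\lambda_n/L^*)\sum_\omega g(\omega)\theta_{D_\omega^+,L^*}$. For $\Phi$, suppose $\|b\|_\infty\le1$, and put $\mu_\emptyset=0$ and $\mu_{v\pm}=\mu_v\pm b_v$. Starting from $u=0$, we modify $u$ one generation at a time, so that when we reach $v$,
\begin{equation} \label{invariant}
u=\mu_v\rho\lambda_j3^{-m_j}(s_{Q_v}-s_{Q_v}(z_v))\quad\text{on }Q_v.
\end{equation}
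In particular $M_v(u)=\mu_v$. Given (\ref{invariant}) with $j<n$, we write $l=l_j$ and make four changes, all linear in $b$ and supported in $D_v^+\cup D_v^-$.
\begin{enumerate}
\item Add $b_v(\lambda_j/L_j)(\theta_{D_v^+,L_j}-\theta_{D_v^-,L_j})$, whose Laplacian is bounded by $C$. By (\ref{turn}), we now have $u=\lambda_j(\rho\mu_v\pm b_v)a_{B_v^\pm}$ on $B_v^\pm$.
\item Add the function equal to
\[
-5^{-l}\lambda_j\rho\mu_va(\xi)\mp3^{-l}\lambda_jb_v\frac{a(\xi)}{s(\xi)}s_{D_v^\pm}\quad\text{on }D_v^\pm[1],
\]
cut off in $D_v^+\cup D_v^-$. Its Laplacian is bounded by $Cn|\rho|L_j3^{-L_j}\le1$. Now $u$ is harmonic on $B_v^\pm$, $u(x_{v\pm})=0$, and (\ref{transfer}) holds with no error term. Hence $M_{v\pm}(u)=\mu_{v\pm}$.
\item For both signs, subtract $\tau_{P_v^\pm}(u)\,\theta_{P_v^\pm,N_j}/N_j$. Now $u$ is a multiple of $s_{Q_{v\pm}}$ on $Q_{v\pm}$.
\item For both signs, subtract the constant $u(z_{v\pm})$, cut off in $U_{l+k}(x_{v\pm})$.
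\end{enumerate}
The last two changes do not affect $M_{v\pm}$. Their Laplacians tend to zero uniformly as $N_j\to\infty$, so we may assume they are bounded by one. We have reached (\ref{invariant}) for $v\pm$. Later changes take place where $\triangle u$ is still zero, and away from the points $x_v$ already treated. Hence the final function $\Phi b$ has $|\triangle\Phi b|\le C$ and $M_v(\Phi b)=\mu_v$ for all $v$. Its form on $B_\omega$ follows from (\ref{turn}) and (\ref{invariant}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{infty}]
(1) Let $\Pi$ be a projection onto $Z$, and let $e_v$ be the unit vectors. Since $\Phi e_v-K^{-1}\Psi r_v\in Z$, we have
\[
d_v(\Pi\Phi e_v)=1+K^{-1}d_v(\Pi\Psi r_v)\ge1-C\|\Pi\|/K.
\]
For each leaf, apply Lemma \ref{upper} to $\Pi\Phi(\sum_wr_w(\omega)e_w)$. This gives
\[
\sum_{v,w}d_v(\Pi\Phi e_w)r_v(\omega)r_w(\omega)\le CK\|\Pi\|.
\]
The average of $r_vr_w$ over the leaves is $2^{-|v|}$ if $v=w$ and zero otherwise. Since $\sum_v2^{-|v|}=n$, averaging yields $n(1-C\|\Pi\|/K)\le CK\|\Pi\|$. As $K=\sqrt n$, we conclude that $\|\Pi\|\ge c\sqrt n$.

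(2) Let $f$ be the restriction of $\Psi1$ to $E_n$. A set of at most $n/2$ points involves at most $n/2$ leaves. The tree of their ancestors therefore has $n'\ge n/2$ generations in which it does not branch. For the ancestors $v$ in these generations, put $b_v=\pm K/n'$ according to the next letter, and put $b_v=0$ otherwise. Then $\Phi b=f$ on the given set and $\|\Phi b\|\le C/\sqrt n$.

On the other hand, suppose $u=f$ on $E_n$. By (\ref{leaf}), $M_\omega(u)\ge K-CK\|u\|$ for every leaf. By (\ref{mart}) applied to $u-\Psi1$, the average of $M_\omega(u)$ is at most $C(\|u\|+1)$. Hence $\|u\|\ge c$ for large $n$.

Finally, let $E=\{q_0\}\cup\bigcup_nF_0^nF_1E_n$, and suppose $\Pi$ is a bounded projection onto its kernel. Given a function with zero Cauchy data on $V_0$, copy it to $F_0^nF_1\SG$ and extend it by zero. Then apply $\Pi$, restrict to that cell and copy back. This operator has norm at most $\|\Pi\|$, maps into the kernel for $E_n$, and fixes the functions of its domain that vanish on $E_n$. The proof of (1) used nothing more. Thus $\|\Pi\|\ge c\sqrt n$ for all large $n$, a contradiction.
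\end{proof}

\section{Integrable Laplacians} \label{integrable}

The next result is an analogue of Peetre's theorem on traces of $W^{1,1}$ \cite{P}. The idea of factoring through $\ell^1$ by means of a Whitney decomposition comes from the proof of that theorem in \cite{PW}.

\begin{theorem}
Let $p=1$, let $E$ be the side of $\SG$ from $q_1$ to $q_2$, and let $E'=\emptyset$. Then there is no extension operator.
\end{theorem}

\begin{proof}
For words $w$ in the letters $1,2$, let $p_w=F_wq_0$. The cells $Q_w=F_wF_0\SG$ have corners $p_w,p_{w1},p_{w2}$ and tile $\SG\setminus E$. Define a bounded map $\Theta\colon W^1\to\ell^1$ by listing $u|_{V_0}$ and the integrals of $\triangle u$ over each $Q_w$ against the three harmonic functions with corner values $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. By the Gauss-Green formula, a function in $L^1(Q_w)$ for which these integrals vanish is the Laplacian of a function in $Z$ supported in $Q_w$ and vanishing on $V_0$. So we may replace $\triangle u$ on each $Q_w$ by the harmonic function with the same integrals, which shows that $\|Ru\|\le C\|\Theta u\|$.

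If $T$ were an extension operator, then $\Theta T$ would embed $\T_1(E)$ in $\ell^1$. By Schur's theorem, weakly null sequences in $\T_1(E)$ would tend to zero in norm. We show that this fails for $Ru_n$, where $u_n=0$ on $V_0$, $\triangle u_n=2^{-n}3^{n+1}a\circ(F_wF_0)^{-1}$ on each $Q_w$ with $|w|=n$, and $\triangle u_n=0$ elsewhere.

On functions vanishing on $V_0$, a functional on $\T_1(E)$ has the form $\int g\triangle u$, where $g\in L^\infty$ and the integral vanishes for $u\in Z$. Testing on functions supported in one cell shows that $g$ is harmonic on each $Q_w$. Testing on splines supported in two adjacent cells shows that $g$ is continuous and satisfies the matching condition at each $p_w\ne q_0$. Write $g_w=g(p_w)$, and let $w^-$ and $w'$ be the parent and sibling of $w$. The matching condition reads
\[
16g_w=3g_{w^-}+3g_{w'}+5g_{w1}+5g_{w2}.
\]
By convexity,
\[
16g_w^2+\tfrac52(g_{w1}-g_{w2})^2\le3g_{w^-}^2+3g_{w'}^2+5g_{w1}^2+5g_{w2}^2.
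\]
Let $S_n$ and $D_n$ be the averages of $g_w^2$ and $(g_{w1}-g_{w2})^2$ over $|w|=n$. Then $\frac52D_n\le3(S_{n-1}-S_n)+10(S_{n+1}-S_n)$. The right side telescopes and $S_n$ is bounded, so $D_n\to0$. With $c_0=\frac12\int a^2$, symmetry gives
\begin{equation} \label{pairing}
\int g\triangle u_n=c_02^{-n}\sum_{|w|=n}(g_{w1}-g_{w2}),
\end{equation}
which tends to zero. Thus $Ru_n$ is weakly null.

For the lower bound, let $\zeta_1=F_1^2q_2$, $\zeta_2=F_2^2q_1$ and $g^*=G(\zeta_1,\cdot)-G(\zeta_2,\cdot)$. By symmetry, $\int g^*\triangle u$ depends only on the values of $u$ at $\zeta_1,\zeta_2,q_1,q_2\in E$. Let $g$ equal $g^*\circ F_w^{-1}$ on $F_w\SG$ for $w\in\{1,2\}^n$, and zero elsewhere. It defines a functional on $\T_1(E)$ of norm at most $\sup|g^*|$, and by (\ref{pairing}) its value at $Ru_n$ is $2c_0g^*(p_1)$. The function $G(p_1,\cdot)$ is harmonic on the $1$-cells, with values proportional to $3,1,1$ at $p_1,p_2,F_1q_2$. The corresponding values at $\zeta_1$ and $\zeta_2$ are $1$ and $3/5$. Hence $g^*(p_1)\ne0$, and $\|Ru_n\|$ is bounded below.
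\end{proof}

\section{Trace Theorems} \label{trace}

For $1<p<\infty$, weak compactness shows that the trace norm on any set is the supremum of the trace norms on its finite subsets. For finite sets, the Extension Theorem gives an analogue of the trace formula of \cite{FIL}.

\begin{theorem}
Let $1<p<\infty$ and let $E$ be finite and nonempty. There are at most $C\#E$ linear functionals $\ell_i$ on $\T_p(E)$ such that $\|f\|^p$ is comparable to $\sum_i|\ell_i(f)|^p$, with constants depending only on $p$.
\end{theorem}

\begin{proof}
Choose disjoint cells, one containing each point of $E$. Together with their ancestors, they form a tree with fewer than $\#E$ branching cells. Cut $\SG$ at the corners of the chosen cells and of the children of the branching cells. We obtain at most $C\#E$ pieces $\Omega_i$, each a cell or a cell with one subcell removed. A piece has at most six boundary points and contains at most one other point of $E$.

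Let $Z_i\subset L^p(\Omega_i)$ consist of the functions whose Green's potentials vanish at these points. By the maximum principle, these potentials vanish off $\Omega_i$, so they lie in $Z$. Therefore
\[
\|f\|\le\max_{V_0}|Tf|+\Big(\sum_i\operatorname{dist}(\triangle Tf|_{\Omega_i},Z_i)^p\Big)^{1/p}\le\|Tf\|\le C\|f\|.
\]
Each distance is a norm on a quotient of dimension at most seven, so it is comparable to the $\ell^p$ norm of seven linear functionals.
\end{proof}

We close with the half gasket, where both endpoints behave well. Let $X=\{x_m\}_{m\ge1}$ with $x_m=F_0^{m-1}F_1q_2$. Write $\alpha_m=u(x_m)$ and $\eta_m=\partial_nu(x_m)$, computed in $F_0^{m-1}F_1\SG$, and put $\|c_m\|_*=\|3^{-m/p}c_m\|_{\ell^p}$. For $p=2$ and $p=\infty$, the following is a form of the theorem of \cite{LS}. The passage to other exponents is routine, and was anticipated in \cite{CQ}.

\begin{theorem}
Let $1\le p\le\infty$ and $E=E'=X$. Then $\{(\alpha_m,\eta_m)\}\in\T_p(X)$ if and only if $\alpha_m$ has a limit $\alpha$ and
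\[
|\alpha|+|\alpha_1|+|\eta_1|+\|5^m(5\alpha_{m+1}-3\alpha_m-2\alpha)\|_*+\|3^m(3\eta_{m+1}-\eta_m)\|_*
\]
is finite. This expression is comparable to the trace norm, and one extension operator serves for all $p$.
\end{theorem}

\begin{proof}
Let $c_m=5^m|5\alpha_{m+1}-3\alpha_m-2\alpha|+3^m|3\eta_{m+1}-\eta_m|$. If the data come from $u\in W^p$, then $\alpha=u(q_0)$. The functionals $5\alpha_2-3\alpha_1-2\alpha$ and $3\eta_2-\eta_1$ vanish on $\HH$. Each therefore equals $\int g\triangle u$, where $g$ is bounded, harmonic on $F_0^2\SG$ and zero at $q_0$. Hence $|g|\le C(3/5)^j$ on $F_0^j\SG$. By scaling,
\[
c_m\le C\sum_{j\ge m}5^{m-j}\varepsilon_j,
\]
where $\varepsilon_j$ is the mean of $|\triangle u|$ on $F_0^{j-1}\SG\setminus F_0^j\SG$. Since $3^{1/p}<5$, Young's inequality gives $\|c_m\|_*\le C\|\triangle u\|_{L^p}$.

Conversely, the harmonic function
\[
h_m=\alpha+\tfrac34(5/3)^m(\alpha_m-\alpha)s-\tfrac16 3^m\eta_ma
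\]
has Cauchy data $(\alpha_m,\eta_m)$ at $x_m$, and $|h_{m+1}-h_m|\le C5^{-m}c_m$ on $F_0^{m-1}\SG$. On the two $m$-cells at $x_m$, let $u$ be biharmonic, with the Cauchy data of $h_{m+1}$ at $F_0^mq_1$ and $F_0^mq_2$, and those of $h_m$ at the other corners. Then $|\triangle u|\le Cc_m$ on these cells. The functions obtained by replacing $u$ with $h_{m+1}$ on $F_0^m\SG$ converge to $u$ in $W^1$. Thus $u\in W^p$, with the required bound.
\end{proof}

\section{Appendix} \label{appendix}

\subsection{Lemmas for Harmonic Functions}

Let $P'$ and $P''$ be two children of a cell $P$, meeting at $z$. List the corners of $P$ with those in $P'$ and $P''$ first, and let $h_1,h_2\in\HH$ have values $(1,-1,0)$ and $(1,1,-4)$ there. Identify each child with $\SG$ so that $z$ is $q_0$ and the corner of $P$ is $q_1$. Then
\begin{equation} \label{basis}
h_1=\pm(\tfrac35s+\tfrac25a),\qquad h_2=a,
\end{equation}
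with the plus sign on $P'$ and the minus sign on $P''$.

\begin{lemma} \label{doubling}
If two cells $Q,Q'$ meet and their levels differ by at most one, then $\sup_{Q'}|h|\le C\sup_Q|h|$ for all $h\in\HH$.
\end{lemma}

\begin{proof}
For a parent and child, this follows from Proposition \ref{P}(a) and self-similarity. It remains to treat distinct cells of the same level. These have the form $P'[j]$ and $P''[j]$, marked at their common point $z$. If $h=\alpha+\beta h_1+\tau h_2$, then by (\ref{basis}) the two suprema are comparable to $|\alpha|+(3/5)^j|\beta|+5^{-j}|\tau\pm\frac25\beta|$. Both expressions are comparable to $|\alpha|+(3/5)^j|\beta|+5^{-j}|\tau|$.
\end{proof}

\begin{lemma} \label{separation}
Suppose no $(n+1)$-cell containing $x$ meets an $(n+1)$-cell containing $x'$. Then there is $h\in\HH$ with $h(x)-h(x')=1$ and $|h|\le25/3$ on an $n$-cell containing $x$.
\end{lemma}

\begin{proof}
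Let $P$ be a minimal cell containing both points, with $x\in P'$ and $x'\in P''$. Let $l$ be largest such that $x,x'\in U_l(z)$, so that $l\le n$. By (\ref{basis}), $h_1$ has opposite signs on $P'$ and $P''$, and $s/5\le|h_1|\le s$ on each. One of the points lies outside $U_{l+1}(z)$, and there $s\ge\frac35\sup_{U_l(z)}s$. Hence $h_1(x)-h_1(x')\ge\frac3{25}\sup_{U_l(z)}|h_1|$, and we take a multiple of $h_1$.
\end{proof}

\begin{lemma} \label{paths}
Let $0\le j<n$, and let $\gamma$ be a path in $\Gamma_n$ of diameter greater than $2^{1-j}$. Then some $j$-cell $Q$ containing an edge of $\gamma$ satisfies $\sup_Q|h|\le9\max_\gamma|h|$ for all $h\in\HH$, where the maximum is over the vertices of $\gamma$.
\end{lemma}

\begin{proof}
The path lies in no star of level $j$, so it visits two points of $V_j$. Some part of it therefore joins two corners of a $j$-cell $Q$ within $Q$, and must pass through the midpoint of a side of $Q$. Solving the harmonic extension algorithm at this midpoint for the value at the third corner gives the bound.
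\end{proof}

\subsection{Lemmas for Trees}

Let $1<p<\infty$ and $p^*=\max(p,p/(p-1))$.

\begin{proposition}[Burkholder \cite{B}] \label{burk}
Multiplying the differences of a martingale by constants in $[-1,1]$ increases its $L^p$ norm by a factor of at most $p^*-1$.
\end{proposition}

The next lemma is essentially the extension theorem for weighted trees of Yang, Yuan and Zhao \cite[Theorem 2.1]{YYZ}; the radially symmetric binary case is due to Fefferman and Klartag \cite{FK}. The proof below uses the same energy minimizer as \cite{YYZ}, but concludes with Proposition \ref{burk}.

\begin{lemma} \label{scalar}
Attach a real variable $t_v$ to each vertex of a finite forest. Consider finitely many linear forms, each involving either one vertex or the two ends of an edge, with at most one form of the second kind for each edge. Then the image of the resulting map into $\ell^p$ is the range of a projection of norm at most $p^*-1$.
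\end{lemma}

\begin{proof}
Discard zero forms and edges that carry no form, and treat each component separately. Choose a root. Regard each form in one variable as an edge to a new leaf at which $t=0$. After rescaling the variables and changing signs of coordinates, every form is $c_e\nabla_et$ with $c_e>0$. Here $\nabla_et=t(e^-)-t(e^+)$, and $e^-$ is the end nearer the root. A leaf at which $t$ is free gives an unconstrained coordinate, which we split off. Repeating this, we may assume that $t=0$ at all leaves.

Let $\varphi$ minimize $\sum|c_e\nabla_e\varphi|^p$ among functions equal to one at the root and zero at the leaves. The least energy below a vertex $v$ that is not a leaf is a positive multiple of $|\varphi(v)|^p$. It follows that $\varphi$ decreases strictly along every edge. The Euler-Lagrange equation says that $j_e=c_e^p(\nabla_e\varphi)^{p-1}$ is a flow from the root to the leaves. Let $T_e$ consist of $e$ and all edges below it. Induction from the leaves gives
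\[
\sum_{e'\in T_e}j_{e'}\nabla_{e'}t=j_e\,t(e^-).
\]

Give the edge $e$ the mass $\nu(e)=j_e\nabla_e\varphi$. Dividing its coordinate by $c_e\nabla_e\varphi$ maps $\ell^p$ isometrically onto $L^p(\nu)$, and our subspace onto the functions $g=\nabla t/\nabla\varphi$. The mean of such a $g$ on $T_e$ is $t(e^-)/\varphi(e^-)$, so it depends only on $e^-$. Conversely, if the means of $g$ have this property, they define a function $t$. Then $g-\nabla t/\nabla\varphi$ has mean zero on every $T_e$, so it vanishes.

Let $S_v$ be the set of edges below $v$. Starting at the root, form a filtration by alternately splitting each $S_v$ of a given depth into the sets $T_e$ with $e^-=v$, and each such $T_e$ into $\{e\}$ and $S_{e^+}$. Our subspace consists of the functions whose martingale differences vanish at all steps of the first kind. Deleting these differences is the desired projection, by Proposition \ref{burk}.
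\end{proof}

\begin{lemma} \label{tree}
On a finite rooted tree, suppose each vertex $v$ has a subspace $Y_v\subset\HH$, and each edge has a norm on $\HH$. Suppose that if $v$ has children, then either $\dim Y_v\le1$, or $v$ has one child and $Y_v=\HH$. Let $\X$ be the $\ell^p$ sum of the edge spaces, and let $\delta\colon\prod Y_v\to\X$ take differences along edges. Then the image of $\delta$ is the range of a projection whose norm is at most a constant depending only on $p$.
\end{lemma}

\begin{proof}
Call $v$ a knot if $\dim Y_v\le1$, and write the elements of such a $Y_v$ as $t_vh_v$ with $h_v$ fixed. Cutting at the knots divides the edges into paths $b$, and $\X$ is the $\ell^p$ sum of the corresponding spaces $\X_b$. The variables at the vertices of $b$ that are not knots generate a subspace $\X_b^0\subset\X_b$, which lies in the image of $\delta$. It contains all sequences with sum zero, so its codimension is at most three. By Auerbach's lemma, it is the kernel of a projection $\pi_b$ on $\X_b$ of norm at most three.

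It therefore suffices to project onto the image of $(\bigoplus\pi_b)\delta$. Its $b$-component is $t_v\xi_b+t_{v'}\eta_b$, where $v,v'$ are the ends of $b$, the vectors $\xi_b,\eta_b$ are fixed, and a term is absent if its end is not a knot. The span of $\xi_b$ and $\eta_b$ is the range of a projection of norm at most two. Write $\xi_b=\alpha_b\eta_b+\xi_b'$, where $\xi_b'$ is annihilated by a norming functional of $\eta_b$ (take $\alpha_b=0$ if $\eta_b=0$). Then $\|x\eta_b+y\xi_b'\|$ is comparable to $|x|\|\eta_b\|+|y|\|\xi_b'\|$ with absolute constants. In these coordinates, the $b$-component consists of the two forms $\|\eta_b\|(t_{v'}+\alpha_bt_v)$ and $\|\xi_b'\|t_v$. Lemma \ref{scalar} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

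\bibitem{CLST} S. Cao, S. Li, R. S. Strichartz and P. Talwai, \emph{A trace theorem for Sobolev spaces on the Sierpinski gasket}, arXiv:1905.03391.

\bibitem{CQ} S. Cao and H. Qiu, \emph{Sobolev spaces and trace theorem on the Sierpinski gasket}, arXiv:1903.07012.

\bibitem{CI} J. Carruth and A. Israel, \emph{The Sobolev extension problem on trees and in the plane}, arXiv:2406.12097.

\bibitem{DKO} S. J. Dilworth, D. Kutzarova and M. I. Ostrovskii, \emph{Lipschitz-free spaces on finite metric spaces}, Canad. J. Math. 72 (2020), 774--804.

\bibitem{F1} C. Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. 161 (2005), 509--577.

\bibitem{F2} C. Fefferman, \emph{Interpolation and extrapolation of smooth functions by linear operators}, Rev. Mat. Iberoamericana 21 (2005), 313--348.

\bibitem{FIL} C. Fefferman, A. Israel and G. K. Luli, \emph{Sobolev extension by linear operators}, J. Amer. Math. Soc. 27 (2014), 69--145.

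\bibitem{FK} C. Fefferman and B. Klartag, \emph{Linear extension operators for Sobolev spaces on radially-symmetric binary trees}, arXiv:2301.13792.

\bibitem{K} J. Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem{LRSU} P. H. Li, N. Ryder, R. S. Strichartz and B. E. Ugurcan, \emph{Extensions and their minimizations on the Sierpinski gasket}, arXiv:1308.6814.

\bibitem{LS} W. Li and R. S. Strichartz, \emph{Boundary value problems on a half Sierpinski gasket}, J. Fractal Geom. 1 (2014), 1--43.

\bibitem{P} J. Peetre, \emph{A counterexample connected with Gagliardo's trace theorem}, Comment. Math. Special Issue 2 (1979), 277--282.

\bibitem{PW} A. Pe{\l}czy\'nski and M. Wojciechowski, \emph{Sobolev spaces in several variables in $L^1$-type norms are not isomorphic to Banach lattices}, Ark. Mat. 40 (2002), 363--382.

\bibitem{S} R. S. Strichartz, \emph{Differential Equations on Fractals: A Tutorial}, Princeton University Press, 2006.

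\bibitem{SU} R. S. Strichartz and M. Usher, \emph{Splines on fractals}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 331--360.

\bibitem{YYZ} D. Yang, W. Yuan and Y. Zhao, \emph{Planar Sobolev extension and trace}, arXiv:2612.16956.

\end{thebibliography}

\end{document}
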